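\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}

\title[The invisible hand by comparison]{The invisible hand by comparison:\\
a short proof of the gradient flow theorem for firm reallocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fabbri, Fiaschi and Ricci (2025) show that the myopic reallocation of firms
across sectors is the Wasserstein gradient flow of log aggregate consumption,
and the limit of the JKO scheme. We give a short, self-contained proof for
every admissible elasticity of substitution. Each step of the scheme is
compared with the allocation reached when its firms follow the market
trajectories. Reallocation costs cancel in this comparison, and Gronwall's
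lemma gives convergence in $L^1$ at the rate of the square root of the time
step. The same estimate proves that the gradient flow is unique.
\end{abstract}

\maketitle

\section{Introduction}

Can firms that look only at current profits bring an economy to an efficient
allocation? Sonnenschein (1982) and Artzner, Simon and Sonnenschein (1986)
studied this question in economies where markets clear at once and firms
drift slowly between sectors. Fabbri, Fiaschi and Ricci (2025), henceforth
FFR, give it a variational answer. By their main result (FFR, Theorem~3.1),
the distribution of firms is the unique Wasserstein gradient flow of log
aggregate consumption. It is also the limit of the one-period maximizations
introduced by Jordan, Kinderlehrer and Otto (1998), known as the JKO scheme.

The proof in FFR rests on the theory of weighted ultrafast diffusion of
Iacobelli, Patacchini and Santambrogio (2019), together with a change of time
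and parabolic regularity theorems. That theory derives the optimality
condition of a regularized scheme and uses the regularity of optimal maps to
obtain a discrete maximum principle. It then proves Sobolev estimates by flow
interchange, extracts a limit by compactness, and identifies the limit through
an $L^1$ contraction.

We prove the theorem without these tools, starting from the market path and
comparing everything else with it. The distance from this path is measured by
a gap that has two properties. It grows at most exponentially when the firms
of another allocation imitate the movements of the market. And neither a JKO
step nor a gradient flow can widen it faster than imitation does, up to a
second-order error in the case of the step. Theorem~\ref{th:main} follows by
Gronwall's lemma. The only property of the JKO iterates used to prove their
convergence is that they are maximizers.

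The market path itself is built from ordinary differential equations, so no
result on parabolic equations is quoted. The argument treats complements and
substitutes together, and it adds an error bound to the original statement.
Earlier work is discussed in Section~\ref{sec:literature}, once the method has
been described.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:macro} states the
gradient flow theorem, explains its proof, and draws the long-run
consequences. Section~\ref{sec:conclusions} concludes. Complete proofs are in
Appendix~\ref{app:proofs}.

\section{The model}\label{sec:model}

This section fixes the two objects that we take from FFR, profits and
aggregate consumption, and the law of motion that they induce.

\subsection{The short-run profits and consumption}

Sectors are the points $i$ of a circle $S$ of length $n$, with arc distance
$|i-j|$. Productivity is $A(i)$, the labour share is $\beta\in(0,1)$, and the
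elasticity of substitution is $\sigma>0$, $\sigma\ne1$. Put
$\rho=\sigma(1-\beta)+\beta$. When firms have probability density $\mu$,
profits per firm and aggregate consumption are
\[
\pi_\mu=\frac{(1-\beta)A^{(\sigma-1)/\rho}\mu^{-1/\rho}}
{\int_S[A\mu^{1-\beta}]^{(\sigma-1)/\rho}\,di},
\qquad
X(\mu)=\Bigl(\int_S[A\mu^{1-\beta}]^{(\sigma-1)/\rho}\,di\Bigr)^{\rho/(\sigma-1)}.
\]
Sectoral revenue and employment both equal $\mu\pi_\mu/(1-\beta)$. We identify
densities with measures, and set
\[
b=1-\beta,\qquad m=1-\frac1\rho,\qquad
\omega=\frac{A^{\sigma-1}}{\int_SA^{\sigma-1}\,di},\qquad
h=\frac\mu\omega,\qquad H(\mu)=\int_Sh^m\omega\,di .
\]
Then $m<1$ and $m\neq0$. Since $\rho-1=b(\sigma-1)$, the formulas above become
\begin{equation}\label{eq:profits}
\pi_\mu=\frac{b\,h^{m-1}}{H(\mu)},\qquad
\F(\mu):=\log X(\mu)=\log X(\omega)+\frac bm\log H(\mu).
\end{equation}

\subsection{The movement of firms}

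Moving at velocity $v$ costs $\chi v^2/2$, with $\chi>0$, and a myopic firm
chooses $v=\partial_i\pi/\chi$. Writing $\pi(t,i)=\pi_{\mu(t)}(i)$, we obtain
\begin{equation}\label{eq:pde}
\partial_t\mu=-\frac1\chi\,\partial_i(\mu\,\partial_i\pi),\qquad \mu(0)=\mu_0 .
\end{equation}
A \emph{solution} is a strictly positive $\mu\in C([0,\infty);C^2(S))$ that
satisfies \eqref{eq:pde} pointwise. It belongs to $C^1([0,\infty);C(S))$ and
has constant mass. As in FFR, we assume throughout that
\begin{equation}\label{eq:hyp}
A,\mu_0\in C^2(S)\ \text{are strictly positive},\qquad \int_S\mu_0\,di=1 .
\end{equation}

\begin{theorem}[Existence and bounds for the market path]\label{th:existence}
Under \eqref{eq:hyp}, equation \eqref{eq:pde} has a solution such that
$\min_S(\mu_0/\omega)\le\mu(t)/\omega\le\max_S(\mu_0/\omega)$ for all $t\ge0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:existence}.
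\end{proof}

Uniqueness is part of Theorem~\ref{th:main}.

\section{The macro properties of reallocation}\label{sec:macro}

This section states the main theorem and describes the comparison behind it.
We then turn to the long run.

\subsection{The market path as a gradient flow}

\subsubsection{The metric setting}

Let $\mathcal W_2(S)$ be the set of probability measures on $S$ with the
distance
\[
W(\nu,\nu')=\Bigl(\min_\gamma\int|i-j|^2\,d\gamma(i,j)\Bigr)^{1/2},
\]
where $\gamma$ ranges over the plans with marginals $\nu$ and $\nu'$. This
space is compact, and $W$ metrizes weak convergence. As is usual, $H$ and $\F$
are evaluated at a general measure through its absolutely continuous part, and
$\F=-\infty$ when $H$ is $0$ or $\infty$.

At a positive $C^2$ density, the Wasserstein gradient is
$\nabla_{W_2}\F(\mu)=-\partial_i(\mu\,\partial_i\frac{\delta\F}{\delta\mu})$.
For uniqueness we allow a much wider class of curves. Define the metric speed
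and the ascending slope by
\[
|\dot\nu|(t)=\lim_{\delta\to0}\frac{W(\nu(t+\delta),\nu(t))}{|\delta|},\qquad
|\partial\F|(\nu)=\limsup_{\nu'\to\nu}\frac{(\F(\nu')-\F(\nu))^+}{W(\nu',\nu)} .
\]
A \emph{gradient flow} of $\F/\chi$ from $\mu_0$ is a locally absolutely
continuous curve $\nu(t)$ in $\mathcal W_2(S)$ with $\nu(0)=\mu_0$ and
\begin{equation}\label{eq:edi}
\F(\nu(t))\ge\F(\mu_0)+\int_0^t\Bigl(\frac\chi2|\dot\nu|^2
+\frac1{2\chi}|\partial\F|^2(\nu)\Bigr)ds\qquad\text{for all }t\ge0 .
\end{equation}
This is De Giorgi's inequality for curves of maximal slope (Ambrosio, Gigli
and Savar\'e, 2005). Finally, the \emph{JKO scheme} with time step $\tau>0$ is
\begin{equation}\label{eq:jko}
\nu_0=\mu_0,\qquad
\nu_{k+1}=\operatorname*{arg\,max}_{\nu\in\mathcal W_2(S)}
\Bigl\{\F(\nu)-\frac{\chi}{2\tau}W^2(\nu_k,\nu)\Bigr\}.
\end{equation}

\subsubsection{The representation theorem}

\begin{theorem}[The gradient flow and the limit of the JKO scheme]\label{th:main}
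Assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:pde} can be written as
\begin{equation}\label{eq:gf}
\frac{d\mu}{dt}=\frac1\chi\nabla_{W_2}\F(\mu)=\frac{\nabla_{W_2}X(\mu)}{\chi X(\mu)} .
\end{equation}
It has exactly one solution $\mu$, and $\mu$ is the unique gradient flow of
$\F/\chi$ from $\mu_0$.
\item[(ii)] Every step of \eqref{eq:jko} has a unique maximizer, which is a
density. For each $T>0$ there is a constant $C_T$ such that, for all $\tau>0$,
\begin{equation}\label{eq:rate}
\sup_{0\le t\le T}\bigl\|\nu_{\lfloor t/\tau\rfloor}-\mu(t)\bigr\|_{L^1(S)}
\le C_T\sqrt\tau .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The theorem covers three meanings of ``gradient flow'': a solution of
\eqref{eq:gf}, a curve satisfying \eqref{eq:edi}, and a limit of the scheme.
Convergence in $L^1$ implies convergence in $W$, because $S$ is bounded. Since
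the maximizers are densities, the scheme is unchanged if \eqref{eq:jko} is
posed over densities alone.

\begin{corollary}[The growth of aggregate consumption]\label{cor:growth}
Along the solution,
$\frac d{dt}\log X(\mu)=\frac1\chi\int_S(\partial_i\pi)^2\,d\mu\ge0$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\subsubsection{The comparison behind the proof}

For a continuous positive density $\mu$ and a measure $\nu$ with
$\F(\nu)>-\infty$, define the \emph{gap}
\begin{equation}\label{eq:gap}
E(\nu\mid\mu)=\int\pi_\mu\,d(\nu-\mu)-\bigl[\F(\nu)-\F(\mu)\bigr].
\end{equation}
This is the gain that firms would expect from moving to $\nu$ if profit rates
stayed at $\pi_\mu$, less the actual gain in log consumption. Diminishing
returns make it control the squared $L^1$ distance (Lemma~\ref{lem:gap}).

Suppose that the firms of $\nu$ imitate the market, by moving along the same
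trajectories as the firms of $\mu(t)$. The ratio of the two densities is then
constant along each trajectory. The gap depends only on this ratio and on
profit rates, so it grows at most exponentially (Lemma~\ref{lem:imitation}).

Now compare a JKO step with one period of imitation. Net of reallocation
costs, the step yields at least as much log consumption, because it is a
maximizer. Net of the same costs, imitation yields at least as much profit at
market rates, up to $O(\tau^2)$, because the market trajectories are almost
best responses. When the two inequalities are subtracted, the costs cancel.
What remains says that the step leaves a gap no larger than imitation does, up
to $O(\tau^2)$.

\subsubsection{The relation to earlier proofs}\label{sec:literature}

The closest results are those of FFR and of Iacobelli, Patacchini and
Santambrogio (2019). The latter paper concerns the functional $H$ with $m<0$,
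which corresponds to $\sigma<1$. FFR pass from $H$ to $\log H$ and treat
$\sigma>1$ by analogy. We work with the scheme for $\log X$ itself, for both
signs of $m$. Jacobs, Kim and Tong (2022) prove convergence for inhomogeneous
superlinear energies by duality and an $L^1$ contraction, and Muratori and
Savar\'e (2020) obtain error bounds when the flow satisfies an evolution
variational inequality. We need neither a contraction nor geodesic convexity.

The gap is a relative entropy in the sense of Dafermos (1979). Comparison with
a smooth solution through such a quantity is a known way to analyse
discretizations: see Miroshnikov and Tzavaras (2012) for a variational scheme
in elastodynamics, and Gallou\"et, M\'erigot and Natale (2022) for a particle
scheme for porous media. Hensel and Laux (2021) derive weak--strong uniqueness
from De Giorgi's inequality for mean curvature flow. Heinze, Hopf and Liero
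(2026) combine weak--strong uniqueness with the construction of a limit to
prove convergence of a JKO scheme for fourth-order equations. The step that we
have not seen elsewhere is the direct comparison with imitation, which removes
the need for optimality conditions and for compactness estimates on the
scheme.

Several auxiliary devices are also borrowed. The variable $h$ comes from
Caglioti, Golse and Iacobelli (2015), and the change of time from FFR.
Improving a plan by leaving some mass in place is a familiar argument in
maximum principles for the scheme (Agueh, 2005). The existence proof uses the
classical method of lines.

\subsection{The long run}

A long-run equilibrium is a positive density at which no firm wishes to move,
that is, at which profits are constant across sectors. For completeness we
also prove Theorems~3.3 and~3.4 of FFR. Efficiency is immediate from the gap.
The decay estimate is the standard one (Iacobelli, 2019; FFR, Appendix~C).

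\begin{theorem}[The stability and efficiency of the long-run equilibrium]\label{th:longrun}
Assume \eqref{eq:hyp}. The only long-run equilibrium is $\omega$. At $\omega$,
profits equal $1-\beta$, sectoral revenue and employment equal $\omega$, and
$X(\omega)=(\int_SA^{\sigma-1}di)^{1/(\sigma-1)}$. Moreover, $\omega$ is the
unique maximizer of $X$, and there are $C_1,C_2>0$ such that
$\|\mu(t)-\omega\|_{L^2(S)}\le C_1e^{-C_2t}$ for all $t\ge0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:longrun}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have derived the gradient flow theorem of FFR from one estimate on the gap
between an allocation and the market path. The proof uses only the form
\eqref{eq:profits}, with a positive $C^2$ weight and an exponent $m<1$,
$m\ne0$. It therefore applies also to those extensions in FFR whose profits
have this form.

The method needs a classical market path, which \eqref{eq:hyp} provides. It
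does not replace the results of Iacobelli, Patacchini and Santambrogio (2019)
for rough data or in higher dimension. We also make no claim that the rate in
\eqref{eq:rate} is optimal.

\section*{References}
\begingroup\footnotesize
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Agueh, M. (2005). Existence of solutions to degenerate parabolic equations via
the Monge--Kantorovich theory. \emph{Adv. Differential Equations}, 10.

Ambrosio, L., Gigli, N., and Savar\'e, G. (2005). \emph{Gradient Flows in
Metric Spaces and in the Space of Probability Measures}. Birkh\"auser.

Artzner, P., Simon, C.~P., and Sonnenschein, H. (1986). Convergence of myopic
firms to long-run equilibrium via the method of characteristics. In
\emph{Models of Economic Dynamics}. Springer.

Caglioti, E., Golse, F., and Iacobelli, M. (2015). A gradient flow approach to
quantization of measures. \emph{Math. Models Methods Appl. Sci.}, 25.

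Dafermos, C.~M. (1979). The second law of thermodynamics and stability.
\emph{Arch. Ration. Mech. Anal.}, 70.

Fabbri, G., Fiaschi, D., and Ricci, C. (2025). The invisible hand as an
emergent property. arXiv:2508.14498.

Gallou\"et, T.~O., M\'erigot, Q., and Natale, A. (2022). Convergence of a
Lagrangian discretization for barotropic fluids and porous media flow.
\emph{SIAM J. Math. Anal.}, 54.

Hardy, G.~H., Littlewood, J.~E., and P\'olya, G. (1952). \emph{Inequalities},
2nd ed. Cambridge University Press.

Heinze, G., Hopf, K., and Liero, M. (2026). Dissipative solutions for fibred
Wasserstein gradient flows of Cahn--Hilliard-type energies. arXiv:2610.23718.

Hensel, S. and Laux, T. (2021). A new varifold solution concept for mean
curvature flow: convergence of the Allen--Cahn equation and weak--strong
uniqueness. arXiv:2109.04233.

Iacobelli, M. (2019). Asymptotic analysis for a very fast diffusion equation
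arising from the 1D quantization problem. \emph{Discrete Contin. Dyn. Syst.}, 39.

Iacobelli, M., Patacchini, F.~S., and Santambrogio, F. (2019). Weighted
ultrafast diffusion equations: from well-posedness to long-time behaviour.
\emph{Arch. Ration. Mech. Anal.}, 232.

Jacobs, M., Kim, I., and Tong, J. (2022). The $L^1$-contraction principle in
optimal transport. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 23.

Jordan, R., Kinderlehrer, D., and Otto, F. (1998). The variational formulation
of the Fokker--Planck equation. \emph{SIAM J. Math. Anal.}, 29.

Miroshnikov, A. and Tzavaras, A.~E. (2012). Convergence of variational
approximation schemes for elastodynamics with polyconvex energy.
\emph{Z. Anal. Anwend.}, 31.

Muratori, M. and Savar\'e, G. (2020). Gradient flows and evolution variational
inequalities in metric spaces. I: Structural properties.
\emph{J. Funct. Anal.}, 278.

Santambrogio, F. (2015). \emph{Optimal Transport for Applied Mathematicians}.
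Birkh\"auser.

Sonnenschein, H. (1982). Price dynamics based on the adjustment of firms.
\emph{Amer. Econom. Rev.}, 72.

\endgroup

\appendix

\section{Proofs}\label{app:proofs}

Replacing $t$ and $\tau$ by $t/\chi$ and $\tau/\chi$, we may take $\chi=1$.
The constant $C$ may change from line to line.

\subsection{The construction of the market path}\label{app:existence}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
\emph{Step 1: a change of variables.} By \eqref{eq:profits}, equation
\eqref{eq:pde} reads
\begin{equation}\label{eq:h}
\omega\,\partial_th=\frac{b(1-m)}{H(\mu)}\,\partial_i(\omega h^{m-1}\partial_ih).
\end{equation}
Let $u=h^m$ and $z=\int_0^i dj/\omega(j)$, so that $z$ ranges over a circle
$Z$. Then \eqref{eq:h} becomes $\partial_tu=b(1-m)H^{-1}a(z,u)\,\partial_z^2u$,
where $a(z,u)=\omega^{-2}u^{1-1/m}$. It is enough to find
$u\in C([0,\infty);C^2(Z))$ with
\begin{equation}\label{eq:u}
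\partial_su=a(z,u)\,\partial_z^2u,\qquad u(0)=u_0:=(\mu_0/\omega)^m,\qquad
\min u_0\le u\le\max u_0 .
\end{equation}
Indeed, $t(s)=\frac1{b(1-m)}\int_0^s\int_Su\,\omega\,di\,ds'$ is then a $C^1$
change of time with derivative bounded above and away from zero, and
$\mu(t(s))=\omega\,u(s)^{1/m}$ is the required solution.

\smallskip
\emph{Step 2: finitely many sectors.} Take an equally spaced grid of mesh
$\varepsilon$ on $Z$. Let $D$ be the forward difference quotient, $\Delta$ the
centred second difference quotient, and $\langle f,g\rangle=\varepsilon\sum fg$,
with norm $\|\cdot\|$. Then
\[
\langle\Delta f,g\rangle=-\langle Df,Dg\rangle,\qquad
|f(z)-f(z')|\le|z-z'|^{1/2}\|Df\| .
\]
If $\dot f=a\Delta f$ with $a>0$, then $\max f$ cannot increase and $\min f$
cannot decrease. Hence the system $\dot u=a(z,u)\Delta u$, $u(0)=u_0$, has a
global solution with values in $[\min u_0,\max u_0]$. In particular $a$, $1/a$
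and $c:=\partial_ua/a$ are bounded, uniformly in $\varepsilon$ and $s$. Put
$q=\dot u$. Since $\frac d{ds}\|Du\|^2=-2\langle q/a,q\rangle$, we have
\begin{equation}\label{eq:q}
\int_0^\infty\|q\|^2\,ds\le C,\qquad\text{and also}\qquad \dot q=a\Delta q+cq^2 .
\end{equation}

\smallskip
\emph{Step 3: a modulus of continuity for $\Delta u$.} Fix $\eta\in(0,1]$.
Since $u_0\in C^2$, there is a smooth $\psi$ on $Z$ with $|q(0)-\psi|\le\eta$
on all sufficiently fine grids. Write $q=f+w$, where $\dot f=a\Delta f$ and
$f(0)=q(0)-\psi$. Then $|f|\le\eta$, while $\dot w=a\Delta w+cq^2$ and
$w(0)=\psi$. As $\sum q/a=\sum\Delta u=0$, we have $\min q\le0\le\max q$, and
so $\max|q|\le2\eta+C\|Dw\|$. By Young's inequality,
\[
\frac d{ds}\|Dw\|^2=-2\langle\Delta w,\,a\Delta w+cq^2\rangle
\le C\|q\|^2\max|q|^2\le C\|q\|^2\bigl(1+\|Dw\|^2\bigr).
\]
Gronwall's lemma and \eqref{eq:q} give $\|Dw\|\le C_\eta$ for all $s$. Taking
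$\eta=1$, we see that $q$ and $\Delta u=q/a$ are uniformly bounded. So is $Du$,
which has mean zero. Thus $u$ and $a(z,u)$ are uniformly Lipschitz in $(s,z)$.
For every $\eta$ and all sufficiently fine grids it follows that
\begin{equation}\label{eq:modulus}
|\Delta u(s,z)-\Delta u(s,z')|\le C\eta+C_\eta|z-z'|^{1/2}\qquad\text{for all }s\ge0,
\end{equation}
where $C$ does not depend on $\eta$.

\smallskip
\emph{Step 4: the limit.} Interpolate the grid functions $u$ and $\Delta u$
linearly in $z$, and call the results $u^\varepsilon$ and $v^\varepsilon$. By
the Arzel\`a--Ascoli theorem, $u^\varepsilon$ converges locally uniformly along
a sequence $\varepsilon\to0$, to a limit that we again call $u$. For each $s$,
summation by parts shows that $v^\varepsilon(s)\to\partial_z^2u(s)$ in
distributions. By \eqref{eq:modulus} this convergence is uniform, and the
family $\{\partial_z^2u(s)\}_{s\ge0}$ is bounded and equicontinuous. The curve
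$u(s)$ is thus continuous in $C(Z)$ with relatively compact range in $C^2(Z)$,
so it is continuous in $C^2(Z)$. Dominated convergence in
$u(s)=u_0+\int_0^sa\Delta u\,ds'$ gives \eqref{eq:u}.
\end{proof}

\subsection{The gap and the main theorem}\label{app:main}

Let $\mu$ be a continuous positive probability density, and let
$\F(\nu)>-\infty$. Write $\nu=r\mu+\nu^\perp$, with $\nu^\perp$ singular, and
define $\lambda>0$ by $b\log\lambda=\F(\nu)-\F(\mu)$. By \eqref{eq:profits}
and \eqref{eq:gap},
\begin{equation}\label{eq:three}
\int\pi_\mu\,d\mu=b,\qquad \int r^m\pi_\mu\,d\mu=b\lambda^m,\qquad
E(\nu\mid\mu)=\int\pi_\mu\,d\nu-b-b\log\lambda .
\end{equation}
We write $\|\cdot\|_1$ for the total variation norm, which is the $L^1$ norm on
densities.

\begin{lemma}[The gap controls the distance]\label{lem:gap}
We have $E(\nu\mid\mu)\ge b(\lambda-1-\log\lambda)\ge0$ and
$\|\nu-\mu\|_1\le C\sqrt{E(\nu\mid\mu)}$, where $C$ depends only on $b$, $m$
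and a positive lower bound for $\pi_\mu$.
\end{lemma}

\begin{proof}
The function $\Psi(x)=x-1-(x^m-1)/m$ is convex, with $\Psi(1)=\Psi'(1)=0$ and
$\Psi''(1)=1-m>0$. Hence $\Psi\ge0$ and
$|x-1|\le C(\Psi(x)+\sqrt{\Psi(x)})$. By \eqref{eq:three},
\[
E=\int\pi_\mu\,d\nu^\perp+\lambda\int\Psi(r/\lambda)\,\pi_\mu\,d\mu
+b(\lambda-1-\log\lambda),
\]
which proves the first claim. For the second we may assume $E\le1$, since
$\|\nu-\mu\|_1\le2$. Then $\lambda$ lies in a fixed compact subset of
$(0,\infty)$. The three terms of $E$ bound, respectively, the three terms of
\[
\|\nu-\mu\|_1\le\nu^\perp(S)+\lambda\int|r/\lambda-1|\,d\mu+|\lambda-1|
\]
by $C\sqrt E$; for the middle one we use the Cauchy--Schwarz inequality.
\end{proof}

Since $\pi_\omega\equiv b$, the choice $\mu=\omega$ gives
\begin{equation}\label{eq:efficient}
\F(\omega)-\F(\nu)=E(\nu\mid\omega)\ge0,\quad\text{with equality only if }\nu=\omega .
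\end{equation}

From now on $\mu(t)$ is any solution of \eqref{eq:pde}. Its profit function
$\pi$ is positive and $C^1$ in $(t,i)$, and $\partial_i^2\pi$ is continuous.
Differentiating \eqref{eq:profits} shows that $\delta\F/\delta\mu=\pi_\mu$.
An integration by parts then gives
\begin{equation}\label{eq:growth}
\frac d{dt}\F(\mu(t))=\int_S\pi\,\partial_t\mu\,di=\int(\partial_i\pi)^2\,d\mu(t),
\end{equation}
which proves Corollary~\ref{cor:growth}.

Let $\Phi_{s,t}$ be the flow of the velocity field $\partial_i\pi$ from time
$s$ to time $t$. It is a $C^1$ diffeomorphism of $S$. By \eqref{eq:pde},
$\mu(t,\Phi_{s,t})\,\partial_i\Phi_{s,t}$ does not depend on $t$, so
$(\Phi_{s,t})_\#\mu(s)=\mu(t)$. For any $\nu$, we call $(\Phi_{s,t})_\#\nu$ the
\emph{imitation} starting from $\nu$ at time $s$.

\begin{lemma}[The gap under imitation]\label{lem:imitation}
For each $T>0$ there is a constant $C$ with the following property. If
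$0\le s<T$ and $\F(\nu)\ge\F(\mu_0)$, then
$g(t)=E\bigl((\Phi_{s,t})_\#\nu\mid\mu(t)\bigr)$ is $C^1$ on $[s,T]$ and
$g'\le Cg$.
\end{lemma}

\begin{proof}
Write $\nu=r\mu(s)+\nu^\perp$ and $\hat\pi(t,i)=\pi(t,\Phi_{s,t}(i))$. Then
$|\partial_t\hat\pi|\le K\hat\pi$, where $K$ is the maximum of
$|\partial_t\pi+(\partial_i\pi)^2|/\pi$ on $[0,T]\times S$. A diffeomorphism
preserves singular parts and ratios of densities. Pulling \eqref{eq:three} back
to time $s$, we therefore get, with $\lambda=\lambda(t)$,
\[
\int\hat\pi\,d\mu(s)=b,\qquad \int r^m\hat\pi\,d\mu(s)=b\lambda^m,\qquad
g=\int\hat\pi\,d\nu-b-b\log\lambda .
\]
So $\lambda$ and $g$ are $C^1$, and $|(\log\lambda)'|\le K/|m|$. By
\eqref{eq:efficient} and \eqref{eq:growth}, both $\F(\nu)$ and $\F(\mu(s))$ lie
in $[\F(\mu_0),\F(\omega)]$. Hence $\lambda(t)$ stays in a compact subset of
$(0,\infty)$ that does not depend on $s$ or $\nu$.

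Put $\kappa=m/(1-m)$. The convex function $x\mapsto x-(x/\lambda)^m/m$ attains
its minimum, $-\lambda^{-\kappa}/\kappa$, at $x=\lambda^{-\kappa}$. Thus
\[
\zeta=\nu^\perp+\Bigl[r-\frac{(r/\lambda)^m}{m}+\frac{\lambda^{-\kappa}}{\kappa}\Bigr]\mu(s)
\]
is a nonnegative measure. Using $\int\partial_t\hat\pi\,d\mu(s)=0$ and
$1/m=1+1/\kappa$, we find
\[
g'=\int\partial_t\hat\pi\,d\zeta\le K\int\hat\pi\,d\zeta
=Kg+Kb\Bigl(\log\lambda+\frac{\lambda^{-\kappa}-1}{\kappa}\Bigr).
\]
The last bracket and its derivative vanish at $\lambda=1$. On the compact range
of $\lambda$ it is therefore at most $C(\lambda-1-\log\lambda)$, and this is at
most $Cg$ by Lemma~\ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Equation \eqref{eq:gf} restates \eqref{eq:pde}, because
$\delta\F/\delta\mu=\pi_\mu$ and $\delta X/\delta\mu=X\pi_\mu$. For the rest we
use two bounds. Put $N_s(\nu)=\|\partial_i\pi(s)\|_{L^2(\nu)}$. Taylor's
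formula, integrated against an optimal plan, gives
\begin{equation}\label{eq:taylor}
\int\pi(s)\,d(\nu'-\nu)\le N_s(\nu)\,W(\nu,\nu')+C\,W^2(\nu,\nu').
\end{equation}
Using $\Phi_{s,t}$ as a transport map gives
\begin{equation}\label{eq:speed}
W\bigl(\nu,(\Phi_{s,t})_\#\nu\bigr)\le(t-s)N_s(\nu)+o(t-s)\qquad\text{as }t\downarrow s .
\end{equation}

\emph{Step 1: every solution is a gradient flow.} The velocity field is bounded
on bounded time intervals, so $\mu(t)$ is locally Lipschitz in $W$. With
$N=N_s(\mu(s))$, \eqref{eq:speed} gives $|\dot\mu|\le N$ for almost every $s$.
The inequality $E\ge0$ and \eqref{eq:taylor} give $|\partial\F|(\mu(s))\le N$.
Since $\frac d{ds}\F(\mu(s))=N^2$ by \eqref{eq:growth}, inequality
\eqref{eq:edi} holds, and it holds between any two times.

\smallskip
\emph{Step 2: every gradient flow $\nu(t)$ equals $\mu(t)$.} Fix $T$. By
\eqref{eq:edi}, $\F(\nu(t))\ge\F(\mu_0)$, so $G(t)=E(\nu(t)\mid\mu(t))$ is
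bounded on $[0,T]$. The function $I(t)=\int\pi(t)\,d\nu(t)$ is absolutely
continuous, and $I(0)=b$. With $N=N_s(\nu(s))$, \eqref{eq:taylor} gives
$I'(s)\le\int\partial_t\pi\,d\nu+N|\dot\nu|$ for almost every $s$. We insert
this and \eqref{eq:edi} in $G=I-b+\F(\mu)-\F(\nu)$, and use
$N|\dot\nu|+N|\partial\F|\le N^2+\frac12|\dot\nu|^2+\frac12|\partial\F|^2$.
The result is
\[
G(t)\le\int_0^t\Bigl[\int\partial_t\pi\,d\nu+N^2+\frac d{ds}\F(\mu)
-N|\partial\F|(\nu)\Bigr]ds .
\]
Fix $s$ with $|\partial\F|(\nu(s))<\infty$, and consider the imitation
$\tilde\nu(t)=(\Phi_{s,t})_\#\nu(s)$. At $t=s$, the right derivative of
$\int\pi(t)\,d\tilde\nu(t)$ equals $\int\partial_t\pi\,d\nu+N^2$. That of
$\F(\tilde\nu(t))$ is at most $N|\partial\F|(\nu)$, by \eqref{eq:speed}. The
bracket is therefore at most the right derivative of
$E(\tilde\nu(t)\mid\mu(t))$, which is at most $CG(s)$ by
Lemma~\ref{lem:imitation}. So $G(t)\le C\int_0^tG\,ds$. Gronwall's lemma gives
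$G=0$, and Lemma~\ref{lem:gap} gives $\nu=\mu$.

A solution exists by Theorem~\ref{th:existence}. Steps 1 and 2 show that any
two solutions coincide, and that there is no other gradient flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
\emph{Step 1: the scheme is well defined.} We use two textbook facts.
\begin{enumerate}
\item[(a)] If $f\colon[0,\infty)\to\mathbb R$ is convex and continuous and
$f(x)/x\to0$ as $x\to\infty$, then $\nu\mapsto\int_Sf(h)\,\omega\,di$ is weakly
lower semicontinuous, where $h\omega$ is the absolutely continuous part of
$\nu$ (Santambrogio, 2015, Proposition~7.7).
\item[(b)] For $m<1$, $m\ne0$, the functional $H^{1/m}$ is superadditive on
nonnegative functions with $0<H<\infty$, with equality only for proportional
functions. This is the reverse Minkowski inequality (Hardy, Littlewood and
P\'olya, 1952, Theorem~198).
\end{enumerate}
Now $\F$ is a continuous increasing function of $H/m$. By (a) with
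$f(x)=-x^m/m$, it is upper semicontinuous.\footnote{For $m<0$, apply (a) to
$f(\cdot+\delta)$ and take the supremum over $\delta>0$.} Suppose that $\nu_k$
is a density with $\F(\nu_k)\ge\F(\mu_0)$. Since $\mathcal W_2(S)$ is compact,
\eqref{eq:jko} has a maximizer $\nu$. Comparison with $\nu_k$ gives
$\F(\nu)\ge\F(\nu_k)$.

Let $B$ be a Lebesgue-null set carrying the singular part of $\nu$. In an
optimal plan from $\nu_k$ to $\nu$, leave in place all firms that were sent to
$B$. The cost does not increase. These firms have a density, because $\nu_k$
does, so the absolutely continuous part of $\nu$ gains the mass $\nu(B)$. If
$\nu(B)>0$, then $\F$ increases strictly, which is impossible. Every maximizer
is therefore a density. By (b) and homogeneity, $H^{1/m}$ is strictly concave
on probability densities with finite $\F$, and hence so is $\F$. As
$W^2(\nu_k,\cdot)$ is convex, the maximizer is unique. By induction, all
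iterates are defined and satisfy $\F(\nu_k)\ge\F(\mu_0)$.

\smallskip
\emph{Step 2: the market moves are almost best responses.} Let $\Lambda$ be the
maximum of $|\partial_i^2\pi|$ on $[0,T]\times S$. We may assume
$\Lambda\tau\le1/2$, since \eqref{eq:rate} is trivial for $\tau$ bounded away
from zero. Let $t=(k+1)\tau\le T$. Write $\pi$ for $\pi(t,\cdot)$ and $\Phi$
for $\Phi_{k\tau,t}$. We claim that, for all $i,j\in S$,
\begin{equation}\label{eq:best}
\pi(j)-\frac{|i-j|^2}{2\tau}\le\pi(\Phi(i))-\frac{|i-\Phi(i)|^2}{2\tau}+C\tau^2 .
\end{equation}
By Taylor's formula, the left-hand side is at most
\[
\max_{d\in\mathbb R}\Bigl\{\pi(i)+\pi'(i)d-\frac{1-\Lambda\tau}{2\tau}d^2\Bigr\}
\le\pi(i)+\frac\tau2\pi'(i)^2+C\tau^2 .
\]
For the right-hand side, apply the inequality
$\|f'\|_\infty\le2\tau^{-1/2}\|f\|_\infty+\tau^{1/2}\|f''\|_\infty$ to
$f=\pi(s,\cdot)-\pi(t,\cdot)$, for $s\in[k\tau,t]$. It shows that the velocity
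of the firm starting at $i$ is $\pi'(i)+O(\sqrt\tau)$ throughout the period.
Hence $\Phi(i)=i+d$ with $d=\tau\pi'(i)+O(\tau^{3/2})$, and
\[
\pi(i+d)-\frac{d^2}{2\tau}
\ge\pi(i)+\frac\tau2\pi'(i)^2-\frac{(d-\tau\pi'(i))^2}{2\tau}-\frac\Lambda2d^2
\ge\pi(i)+\frac\tau2\pi'(i)^2-C\tau^2 .
\]
This proves \eqref{eq:best}.

\smallskip
\emph{Step 3: the comparison.} Let $\tilde\nu=\Phi_\#\nu_k$ be the imitation,
and let $R=\int|i-\Phi(i)|^2\,d\nu_k$, so that $R\ge W^2(\nu_k,\tilde\nu)$.
Integrating \eqref{eq:best} against an optimal plan from $\nu_k$ to $\nu_{k+1}$
gives the first inequality below. The maximality of $\nu_{k+1}$ gives the
second:
\begin{align*}
\int\pi\,d\nu_{k+1}-\frac{W^2(\nu_k,\nu_{k+1})}{2\tau}
&\le\int\pi\,d\tilde\nu-\frac R{2\tau}+C\tau^2,\\
\F(\nu_{k+1})-\frac{W^2(\nu_k,\nu_{k+1})}{2\tau}&\ge\F(\tilde\nu)-\frac R{2\tau}.
\end{align*}
Subtract them, and set $G_k=E(\nu_k\mid\mu(k\tau))$. By
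Lemma~\ref{lem:imitation},
\[
G_{k+1}\le E(\tilde\nu\mid\mu(t))+C\tau^2\le e^{C\tau}G_k+C\tau^2 .
\]
Since $G_0=0$, we get $G_k\le C\tau$ whenever $k\tau\le T$.
Lemma~\ref{lem:gap} then gives $\|\nu_k-\mu(k\tau)\|_1\le C\sqrt\tau$. As
$\partial_t\mu$ is bounded on $[0,T]\times S$, \eqref{eq:rate} follows.
\end{proof}

\subsection{The long-run equilibrium}\label{app:longrun}

\begin{proof}[Proof of Theorem~\ref{th:longrun}]
By \eqref{eq:profits}, profits are constant exactly when $h$ is constant, and
unit mass then forces $h=1$. The stated values follow by substitution.
Efficiency is \eqref{eq:efficient}. Finally, $h(t)-1$ vanishes somewhere on
$S$, so $\max_S(h-1)^2\le n\int_S(\partial_ih)^2\,di$. By \eqref{eq:h} and the
bounds of Theorem~\ref{th:existence}, there is $C_2>0$ such that
\[
\frac d{dt}\int_S(h-1)^2\omega\,di
=-\frac{2b(1-m)}{H(\mu)}\int_Sh^{m-1}(\partial_ih)^2\omega\,di
\le-2C_2\int_S(h-1)^2\omega\,di .
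\]
Since $\mu-\omega=\omega(h-1)$ and $\omega$ is bounded, the decay follows.
\end{proof}

\end{document}
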